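\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The $x$-periodic Zakharov-Kuznetsov equation]{On the three-dimensional Zakharov-Kuznetsov equation with periodicity in the direction of propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov-Kuznetsov equation on $\T\times\R^2$, periodic along the magnetic field, is globally well-posed in the energy space for data of any size. Uniqueness is unconditional, and smooth solutions stay smooth. The problem is quasi-linear: its flow is not uniformly continuous on bounded sets. On $\T^d$, $d\geq3$, the same method gives local well-posedness in $H^s$ for $s>d/2$, half a derivative below the best previous result.
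\end{abstract}
\maketitle

\section{Introduction}

This paper is about the initial value problem (IVP)
\begin{equation}\label{zk}
\begin{cases}
\p_tu+\p_x\Delta u+u\p_xu=0,\qquad (x,y)\in\T\times Y,\quad t\in\R,\\
u(0,x,y)=u_0(x,y),
\end{cases}
\end{equation}
where $u$ is real-valued, $\T=\R/2\pi\Z$ and $\Delta=\p_x^2+\Delta_y$. The transverse space $Y$ is either $\R^2$ or $\T^{d-1}$ with $d\geq3$.

In three dimensions, \eqref{zk} is the Zakharov-Kuznetsov (ZK) equation for ion-acoustic waves in a plasma with a magnetic field along the $x$ axis \cite{ZK,LLS}. Periodicity in $x$ is the setting of wave trains, whose transverse stability is studied in \cite{J,BC}. Smooth solutions conserve the $L^2$ norm and the energy
\[
E(u)=\int\Big(\frac12|\nabla u|^2-\frac16u^3\Big)\,dxdy .
\]

On $\R^3$ the IVP can be solved by iteration. After the local results of \cite{LS,RV}, Molinet and Pilod \cite{MP} obtained global solutions in $H^s$, $s>1$. Herr and Kinoshita \cite{HK} then proved local well-posedness for $s>-1/2$ and global well-posedness in $L^2$.

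The picture changes when $x$ is periodic. Linares, Panthee, Robert and Tzvetkov \cite{LPRT} showed that on $\T^2$ the zero $x$ frequency makes the equation quasi-linear. They solved it for $s>5/3$ by combining the energy method with Strichartz estimates on short, frequency dependent time intervals. The threshold on $\T^2$ was lowered to $3/2$ by Schippa \cite{S} and to $1$ by Kinoshita and Schippa \cite{KS}. In three dimensions the known results stop far above the energy space. On $\T^3$ the best one is $s>2$ \cite{S}, and on $\T\times\R^2$ we know of nothing beyond the classical range $s>5/2$. To our knowledge, the uniqueness of finite energy solutions and the global existence of smooth solutions were open in both cases. Our main result settles both questions on $\T\times\R^2$.

\begin{theorem}\label{thm1}
For every $u_0\in H^1(\T\times\R^2)$ the IVP \eqref{zk} has a solution $u\in C(\R:H^1)$, which conserves the $L^2$ norm and the energy. Moreover:
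\begin{enumerate}[label=(\roman*)]
\item if $I$ is an interval containing $0$, then $u$ is the only distributional solution in $L^\infty(I:H^1)$;
\item the map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T]:H^1)$ for every $T>0$;
\item if $u_0\in H^r$ for an integer $r\geq3$, then $u\in C(\R:H^r)$.
\end{enumerate}
\end{theorem}

The starting point is the idea of \cite{LPRT}, which goes back to \cite{BGT,KT1}. On a short enough time interval the nonlinearity is a harmless source term, and the dispersive bounds obtained on these intervals can be added up inside an energy estimate. We make two changes. First, the length of the intervals is the inverse of the $x$ frequency alone. On this scale each Fourier mode in $x$ solves a Schr\"odinger equation in $y$ for a unit time. Second, we do not bound $\nabla u$ in $L^1_TL^\infty$. Instead we estimate the cubic term of the energy identity directly, by a trilinear inequality for Schr\"odinger waves which is uniform in their three masses. On $\R^2$ this inequality gains half a derivative, which is exactly the cost of summing over the $x$ frequencies.

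For fixed masses, estimates of this kind are familiar from \cite{CDKS,BHHT}, and they are related to the nonlinear Loomis-Whitney inequality \cite{BCW,BHT}. Our proof of the uniform version borrows a double Cauchy-Schwarz argument from \cite[Section~4]{KS}. Obtaining unconditional uniqueness from bounds supplied by the equation itself is in the spirit of \cite{MV}.

When $y$ is periodic too, the gain of half a derivative is not available and we obtain a local result.

\begin{theorem}\label{thm2}
Let $d\geq3$, $s>d/2$ and $R_0\geq1$. There is $T=T(R_0)>0$ such that for every $u_0\in H^s(\T^d)$ with $\|u_0\|_{H^s}\leq R_0$ the IVP \eqref{zk} has a solution $u\in C([0,T]:H^s)$. It is unique in $L^\infty([0,T]:H^s)$, and the map $u_0\mapsto u\in C([0,T]:H^s)$ is continuous.
\end{theorem}

This improves the condition $s>(d+1)/2$ of \cite{S} in every dimension $d\geq3$, and gives $s>3/2$ on $\T^3$. We do not reach the energy space on $\T^3$; see Remark~\ref{final}.

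Finally, we show that the flow of Theorem~\ref{thm1} cannot be constructed by a contraction argument in $H^1$, unlike the flow on $\R^3$.

\begin{theorem}\label{thm3}
There are $c>0$ and two sequences $(u_n^+)$, $(u_n^-)$ of solutions to \eqref{zk}, bounded in $L^\infty(\R:H^1(\T\times\R^2))$, such that
\[
\lim_{n\to\infty}\|u_n^+(0)-u_n^-(0)\|_{H^1}=0,\qquad
\liminf_{n\to\infty}\|u_n^+(t)-u_n^-(t)\|_{H^1}\geq ct\quad\text{for }t\in[0,1].
\]
\end{theorem}

The proof uses the zero $x$ frequency as in \cite{LPRT}, together with the widely spread low frequency profiles of \cite{KT2}.

\section{Preliminary estimates}

We write $k=(\xi,\eta)$ for the frequency dual to $(x,y)$, $\jb k=(1+|k|^2)^{1/2}$, and $\|\cdot\|$ for the $L^2$ or $\ell^2$ norm. Let $\D=\{1,2,4,\dots\}$. For $B,N\in\D$ we denote by $P_B$ and $Q_N$ the sharp Fourier projections to $B\leq|\xi|<2B$ and to $N\leq\jb k<2N$. We let $P_0$ be the projection to $\xi=0$, and $\Pi_N=\sum_{N'\leq N}Q_{N'}$.

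The linear group $W(t)$ has symbol $e^{it\varphi(k)}$, where $\varphi(k)=\xi|k|^2$. On the set $\Gamma=\{k_1+k_2+k_3=0\}$ the resonance function is
\begin{equation}\label{res}
\Omega=\sum_{j=1}^3\varphi(k_j)=3\xi_1\xi_2\xi_3+\sum_{j=1}^3\xi_j|\eta_j|^2 .
\end{equation}
We equip $\Gamma$ with the measure $dk_1dk_2$, discrete variables being summed, and put
\[
\Lambda_m(v_1,v_2,v_3)=\int_\Gamma m(k_1,k_2,k_3)\,\widehat{v_1}(k_1)\widehat{v_2}(k_2)\widehat{v_3}(k_3).
\]
Thus $\int v_1v_2v_3$ is a constant multiple of $\Lambda_1(v_1,v_2,v_3)$.

Let $\mathcal H$ be $H^1(\T\times\R^2)$, or $H^s(\T^d)$ with $s>d/2$, so that $\mathcal H\subset H^1\cap L^4$. A \emph{solution} on $I$ is a distributional solution in $L^\infty(I:\mathcal H)$. It is weakly continuous in time, and $P_0u$ is independent of $t$. Suppose that $a,w\in L^\infty(I:\mathcal H)$ are real and satisfy $\p_tw+\p_x\Delta w+\p_x(aw)=0$. Then
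\begin{equation}\label{id}
\|w(t)\|^2-\|w(t_0)\|^2=-\int_{t_0}^t\int(\p_xa)\,w^2 .
\end{equation}
To see this, differentiate $\|\Pi_Nw\|^2$ and let $N\to\infty$, using that $\p_x(aw)\in L^\infty_IL^{4/3}$. The choice $a=u/2$, $w=u$ shows that every solution conserves the $L^2$ norm.

We shall also use the classical local theory. Let $r$ be an integer larger than $1+\frac12\dim(\T\times Y)$. Data in $H^r$ give a maximal solution in $C([0,T^*):H^r)$, whose norm is unbounded if $T^*<\infty$, and
\begin{equation}\label{classical}
\frac d{dt}\|u\|_{H^r}^2\lesssim\|u\|_{W^{1,\infty}}\|u\|_{H^r}^2 .
\end{equation}

We begin with two estimates in the transverse variables. In both of them $\mu\in\R$, the functions $f_j$ are nonnegative, and
\[
q=c_1|\eta_1|^2+c_2|\eta_2|^2+c_3|\eta_3|^2,\qquad c_1+c_2+c_3=0,\qquad\max_j|c_j|=1 .
\]
At least two of the $|c_j|$ are then at least $1/2$. The implicit constants do not depend on $c_j$ or $\mu$.

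\begin{lemma}\label{plane}
For $f_j\in L^2(\R^2)$ and $\lambda,H>0$,
\[
\int_{\eta_1+\eta_2+\eta_3=0}\one_{|q-\mu|\leq\lambda}\,\one_{\max|\eta_j|\geq H}\prod_jf_j(\eta_j)\lesssim\lambda^{3/4}H^{-1/2}\prod_j\|f_j\| .
\]
\end{lemma}

\begin{proof}
By summing a geometric series it suffices to treat the region $H\leq\max|\eta_j|<2H$, and by scaling we may take $H=1$. When $\eta_1+\eta_2+\eta_3=0$ we have
\[
\sum_{j\neq i}(c_j^2\eta_i-c_i^2\eta_j)=(c_1^2+c_2^2+c_3^2)\,\eta_i .
\]
So at each point of the region there is a pair $i\neq j$ with $|c_j^2\eta_i-c_i^2\eta_j|\geq1/2$. Tile the plane by squares of side $1/100$. A bounded number of triples of squares $(S_1,S_2,S_3)$ meet the region, and it is enough to consider one of them. After relabelling, we may assume that $f_j$ is supported in $S_j$ and that
\begin{equation}\label{sep}
|c_2^2\eta_1-c_1^2\eta_2|\geq1/4\qquad\text{for all }(\eta_1,\eta_2)\in S_1\times S_2 .
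\end{equation}

Eliminating $\eta_2$, respectively $\eta_1$, we can write $q$ as
\[
q_1=-c_1|\eta_3|^2+2c_2\,\eta_1\cdot\eta_3-c_3|\eta_1|^2,\qquad
q_2=-c_2|\eta_3|^2+2c_1\,\eta_2\cdot\eta_3-c_3|\eta_2|^2 .
\]
For fixed $\eta_3$, the Cauchy-Schwarz inequality bounds the remaining integral by
\[
f_3(\eta_3)\Big(\int\one_{|q_1-\mu|\leq\lambda}f_1^2\,d\eta_1\Big)^{1/2}\Big(\int\one_{|q_2-\mu|\leq\lambda}f_2^2\,d\eta_2\Big)^{1/2}.
\]
We apply the Cauchy-Schwarz inequality again, in $\eta_3$. The full integral is then at most
\[
\|f_3\|\Big(\iint f_1(\eta_1)^2f_2(\eta_2)^2\,|\mathcal E(\eta_1,\eta_2)|\,d\eta_1d\eta_2\Big)^{1/2},
\]
where $\mathcal E(\eta_1,\eta_2)=\{\eta_3:|q_1-\mu|\leq\lambda,\ |q_2-\mu|\leq\lambda\}$.

The function $c_2q_1-c_1q_2$ is affine in $\eta_3$, with gradient $2(c_2^2\eta_1-c_1^2\eta_2)$. By \eqref{sep}, $\mathcal E$ therefore lies in a strip of width $O(\lambda)$. On each line parallel to the strip, one of $q_1,q_2$ is a quadratic polynomial whose leading coefficient has modulus at least $1/2$. Hence $\mathcal E$ meets this line in a set of length $O(\lambda^{1/2})$. It follows that $|\mathcal E|\lesssim\lambda^{3/2}$, which proves the lemma.
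\end{proof}

On the torus we use the Strichartz estimate of Bourgain and Bourgain-Demeter \cite{B,BD}. If $d\geq3$, $\ve>0$ and $\widehat f$ is supported in a cube of side $M\geq1$, then
\begin{equation}\label{BD}
\|e^{it\Delta_y}f\|_{L^4([-1,1]\times\T^{d-1})}\lesssim M^{\frac{d-3}4+\ve}\|f\| .
\end{equation}
By Galilean invariance the centre of the cube is arbitrary.

\begin{lemma}\label{lattice}
Let $f_j\in\ell^2(\Z^{d-1})$, with $f_1$ supported in $|\eta|\leq2M$. For $\lambda,M\geq1$ and $\ve>0$,
\[
\sum_{\eta_1+\eta_2+\eta_3=0}\one_{|q-\mu|\leq\lambda}\prod_jf_j(\eta_j)\lesssim\lambda^{1/2}M^{\frac{d-3}2+\ve}\prod_j\|f_j\| .
\]
\end{lemma}

\begin{proof}
Split $f_2$ and $f_3$ into cubes of side $M$. Each cube for one of them interacts with $O(1)$ cubes for the other. We may therefore assume that all three functions are supported in cubes of side $O(M)$, and relabel them so that $|c_2|,|c_3|\geq1/2$.

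Let $z_j(t,y)=\sum_\eta f_j(\eta)e^{i(\eta\cdot y+c_j|\eta|^2t)}$ and $\chi(t)=\max(1-|t|,0)$. Since $\widehat\chi\geq0$ everywhere and $\widehat\chi\gtrsim1$ on $[-1,1]$, the sum is bounded by a constant times
\[
\lambda\Big|\iint\chi(\lambda t)e^{-i\mu t}z_1z_2z_3\,dydt\Big|\lesssim\lambda^{1/2}\|f_1\|\prod_{j=2,3}\|z_j\|_{L^4([-1,1]\times\T^{d-1})}.
\]
We conclude by \eqref{BD}.
\end{proof}

Next we sum over the $x$ frequencies. Let $B_j\in\D\cup\{0\}$ with $B=\max B_j\geq1$. We consider projections $\mathcal P_1,\mathcal P_2,\mathcal P_3$ of one of the following two kinds, each with its constant $\kappa$.
\begin{enumerate}[label=(\Roman*)]
\item $Y=\R^2$ and $\mathcal P_j=P_{B_j}Q_{N_j}$ with $1\leq B_j\leq N_j$. Here $\kappa=(A/N)^{1/4}$, where $A=\min B_j$ and $N=\max N_j$.
\item $Y=\T^{d-1}$, $\mathcal P_1=P_{B_1}Q_M$, $\mathcal P_2=P_{B_2}$ and $\mathcal P_3=P_{B_3}$. Here $\kappa=M^{\frac{d-2}2+\ve}$.
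\end{enumerate}

\begin{lemma}\label{near}
If $f_j\geq0$ is supported in the spectrum of $\mathcal P_j$ and $L\geq B$, then
\[
\int_\Gamma\one_{|\Omega|\leq L}\prod_jf_j(k_j)\lesssim\kappa\,(L/B)^{3/4}\prod_j\|f_j\| .
\]
\end{lemma}

\begin{proof}
Fix $\xi_1,\xi_2,\xi_3$. Put $b=\max|\xi_j|\geq B$, $c_j=\xi_j/b$, $\mu=-3\xi_1\xi_2\xi_3/b$ and $\lambda=L/B\geq1$. By \eqref{res}, $|\Omega|\leq L$ implies $|q-\mu|\leq\lambda$. Let $g_j(\xi)=\|f_j(\xi,\cdot)\|$. If one of the $g_j$ is supported on $O(K)$ integers, then
\begin{equation}\label{young}
\sum_{\xi_1+\xi_2+\xi_3=0}\prod_jg_j(\xi_j)\lesssim K^{1/2}\prod_j\|f_j\| .
\end{equation}
Case (II) follows from Lemma~\ref{lattice} and \eqref{young} with $K=M$.

In case (I) let $H=(AN)^{1/2}/4\leq N/4$. By Lemma~\ref{plane}, the region $\max|\eta_j|\geq H$ contributes $O(\lambda^{3/4}H^{-1/2}\prod g_j(\xi_j))$ to the integral in $\eta$. In the complementary region we have $N^2\leq2b^2+N^2/16$, so $b\geq N/2$. Since $|\xi_1\xi_2\xi_3|\geq Ab^2/2$ and $\sum|\xi_j|=2b$, we get there
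\[
|\Omega|\geq\tfrac34bAN-2bH^2=10\,bH^2 .
\]
This region therefore contributes only if $\lambda\geq H^2$. In that case the Cauchy-Schwarz inequality bounds its contribution by $O(H\prod g_j(\xi_j))$, and $H\leq\lambda^{3/4}H^{-1/2}$. We now use \eqref{young} with $K=A$, and note that $A^{1/2}H^{-1/2}=2(A/N)^{1/4}$.
\end{proof}

We can now state the short time estimate. Its point is that the derivative in the source term costs nothing.

\begin{lemma}\label{short}
Let $|I|\leq1$, $|m|\leq1$, and let $p_j\in[1,\infty]$ satisfy $\sum1/p_j=1$. Suppose that $v_j=\mathcal P_jv_j$ and $F_j=\mathcal P_jF_j$ belong to $L^{p_j}_IL^2$ and that
\begin{equation}\label{forced}
\p_tv_j+\p_x\Delta v_j=\p_xF_j\qquad\text{on }I .
\end{equation}
Then
\[
\Big|\int_I\Lambda_m(v_1,v_2,v_3)\,dt\Big|\lesssim\kappa\prod_j\Big(|I|^{-1/4}\|v_j\|_{L^{p_j}_IL^2}+\|F_j\|_{L^{p_j}_IL^2}\Big).
\]
\end{lemma}

\begin{proof}
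Divide $I$ into equal intervals $J$ with $\frac12\min(|I|,B^{-1})\leq|J|\leq B^{-1}$. In particular $|I|/2\leq B|J|\leq1$.

Consider first free waves $W(t)\phi_j$ with $\phi_j=\mathcal P_j\phi_j$. For any interval $J'\subset J$,
\[
\Big|\int_{J'}e^{it\Omega}dt\Big|\leq\min\big(|J|,2/|\Omega|\big)\lesssim\sum_{L\in|J|^{-1}\D}L^{-1}\one_{|\Omega|\leq L}.
\]
Hence Lemma~\ref{near} gives
\begin{equation}\label{free}
\Big|\int_{J'}\Lambda_m\big(W(t)\phi_1,W(t)\phi_2,W(t)\phi_3\big)dt\Big|\lesssim\kappa\,|J|^{1/4}B^{-3/4}\prod_j\|\phi_j\| .
\end{equation}

By \eqref{forced}, $v_j$ is continuous in $L^2$. Let $t_j$ minimize $\|v_j(t)\|$ over $\overline J$. Duhamel's formula reads
\[
v_j(t)=W(t-t_j)v_j(t_j)+\int_J\big(\one_{t_j\leq t'\leq t}-\one_{t\leq t'<t_j}\big)W(t-t')\p_xF_j(t')\,dt' .
\]
It expresses $v_j$ as a superposition of free waves, each cut off to a subinterval of $J$. The total size of their data is at most
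\[
\|v_j(t_j)\|+2B\|F_j\|_{L^1_JL^2}\lesssim|J|^{-1/p_j}\Big(\|v_j\|_{L^{p_j}_JL^2}+B|J|\,\|F_j\|_{L^{p_j}_JL^2}\Big).
\]
So \eqref{free} yields
\[
\Big|\int_J\Lambda_m(v_1,v_2,v_3)\,dt\Big|\lesssim\kappa\prod_j\Big((B|J|)^{-1/4}\|v_j\|_{L^{p_j}_JL^2}+(B|J|)^{3/4}\|F_j\|_{L^{p_j}_JL^2}\Big).
\]
It remains to sum over $J$ by H\"older's inequality.
\end{proof}

\section{A priori estimates on $\T\times\R^2$: proof of Theorem~\ref{thm1}}

In this section $Y=\R^2$. We write $f=\sum_\xi f_\xi(y)e^{i\xi x}$, and in mixed norms such as $L^p_yL^2_x$ the norm in $x$ is taken first. For $|I|\leq1$ we set
\[
\|F\|_{G(I)}=\Big(\sum_{B\in\D}\|P_BF\|_{L^3_IL^2}^3\Big)^{1/3}.
\]
The product of a function in $H^1$ and a function in $L^2$ need not be in $L^2$. The next lemma shows that the equation compensates for this.

\begin{lemma}\label{source}
Let $|I|\leq1$, $R\geq1$ and $\|a\|_{L^\infty_IH^1}\leq R$. Suppose that $v\in L^\infty_IL^2$ satisfies $P_0v=0$ and $\p_tv+\p_x\Delta v+\p_x(av)=0$. Then
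\[
\|av\|_{G(I)}\lesssim R^2\|v\|_{L^\infty_IL^2}.
\]
\end{lemma}

\begin{proof}
We normalize $\|v\|_{L^\infty_IL^2}=1$. The Gagliardo-Nirenberg inequality on $\R^2$ gives, for $K\geq0$,
\begin{equation}\label{emb}
\Big\|\sum_{|\xi|\geq K}a_\xi e^{i\xi x}\Big\|_{L^3_yL^\infty_x}\lesssim\sum_{|\xi|\geq K}\|a_\xi\|^{2/3}\|\nabla a_\xi\|^{1/3}\lesssim R\Big(\sum_{|\xi|\geq K}\jb\xi^{-4/3}\Big)^{1/2}\lesssim R\jb K^{-1/6}.
\end{equation}
In particular $\|av\|_{L^{6/5}_yL^2_x}\lesssim R$. Define
\[
g_B(t)=\Big(\sum_{B\leq|\xi|<2B}\|(av)_\xi(t)\|_{L^{6/5}}^2\Big)^{1/2}.
\]
By Minkowski's inequality, $\sum_Bg_B(t)^2\lesssim R^2$ for almost every $t$.

For $\xi\neq0$, the function $z(\tau)=e^{-i\xi^2\tau}v_\xi(\tau/\xi)$ solves
\[
\p_\tau z+i\Delta_yz=-ie^{-i\xi^2\tau}(av)_\xi(\tau/\xi).
\]
Recall the Strichartz estimate on $\R^2$ (see \cite{C}). If $z\in L^\infty_\tau L^2$ and $\p_\tau z+i\Delta_yz=f\in L^{3/2}_\tau L^{6/5}$ on an interval, then $z$ is continuous in $L^2$, and $\|z\|_{L^3_\tau L^6}\lesssim\|z(\tau_0)\|+\|f\|_{L^{3/2}_\tau L^{6/5}}$ for any $\tau_0$ in that interval. So for an interval $J\subset I$, any $t_J\in\overline J$ and $B\leq|\xi|<2B$,
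\[
\|v_\xi\|_{L^3_JL^6}\lesssim B^{-1/3}\|v_\xi(t_J)\|+B^{1/3}\|(av)_\xi\|_{L^{3/2}_JL^{6/5}}.
\]
Suppose that $|J|\leq B^{-1}$. We take the $\ell^2$ norm in $\xi$, use Minkowski's inequality on both sides, and apply H\"older's inequality in time. This gives
\begin{equation}\label{str}
\|P_Bv\|_{L^3_JL^6_yL^2_x}^3\lesssim B^{-1}\|P_Bv(t_J)\|^3+\|g_B\|_{L^3_J}^3 .
\end{equation}

If $|I|\leq B^{-1}$ we take $J=I$, and the first term on the right is at most $B^{-1}$. Otherwise we divide $I$ into intervals with $(2B)^{-1}\leq|J|\leq B^{-1}$ and let $t_J$ minimize $\|P_Bv(t)\|$. The first term is then at most $2\|P_Bv\|^3_{L^3_JL^2}$. Summing \eqref{str} over $J$ and $B$, and using $\ell^2\subset\ell^3$, we obtain
\begin{equation}\label{str2}
\sum_{B\in\D}\|P_Bv\|_{L^3_IL^6_yL^2_x}^3\lesssim\sum_{B\in\D}\Big(B^{-1}+\int_I\big(\|P_Bv\|^3+g_B^3\big)dt\Big)\lesssim R^3 .
\end{equation}

If $B/B'$ or $B'/B$ is at least $4$, then only the frequencies $|\xi|\geq\max(B,B')/2$ of $a$ contribute to $P_B(aP_{B'}v)$. Hence \eqref{emb} implies
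\[
\|P_B(aP_{B'}v)\|\lesssim R\Big(\one_{1/4<B/B'<4}+\max(B,B')^{-1/6}\Big)\|P_{B'}v\|_{L^6_yL^2_x}.
\]
By Schur's test the matrix in parentheses is bounded on $\ell^3(\D)$. Since $v=\sum_{B'\in\D}P_{B'}v$, the lemma follows from \eqref{str2}.
\end{proof}

The following trilinear estimate involves no loss of derivatives.

\begin{lemma}\label{tri}
Let $|I|\leq1$, $v_1\in L^\infty_IL^2$ and $v_2,v_3\in L^\infty_IH^1$. Suppose that $P_0v_j=0$ and that \eqref{forced} holds. Then
\[
\Big|\int_I\int v_1v_2v_3\Big|\lesssim\prod_j\Big(|I|^{1/12}\|v_j\|_{L^\infty_IL^2}+\|F_j\|_{G(I)}\Big).
\]
\end{lemma}

\begin{proof}
The regularity of $v_2$ and $v_3$ serves only to justify the expansion $v_j=\sum P_{B_j}Q_{N_j}v_j$, $1\leq B_j\leq N_j$, inside the integral. Put
\[
z_j(B_j,N_j)=|I|^{-1/4}\|P_{B_j}Q_{N_j}v_j\|_{L^3_IL^2}+\|P_{B_j}Q_{N_j}F_j\|_{L^3_IL^2}.
\]
Since $\ell^2\subset\ell^3$, the norm $\|z_j\|_{\ell^3}$ is controlled by the $j$-th factor in the statement. By Lemma~\ref{short} with $p_j=3$, the integral is bounded by a constant times
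\[
\sum(A/N)^{1/4}z_1z_2z_3\leq\prod_j\Big(\sum(A/N)^{1/4}z_j^3\Big)^{1/3},
\]
where the sums run over all six parameters. All of these lie between $A$ and $N$. So for fixed $(B_j,N_j)$, the sum of $(A/N)^{1/4}$ over the other four is at most
\[
\sum_{A\leq B_j}\ \sum_{N\geq B_j}(A/N)^{1/4}\big(1+\log_2(N/A)\big)^4\lesssim1 .\qedhere
\]
\end{proof}

We can now compare two solutions with the same zero $x$ mode.

\begin{lemma}\label{diff}
Let $T\leq1$ and $R\geq1$. Let $u,u'$ be solutions on $[0,T]$, bounded by $R$ in $H^1$, with $P_0u(0)=P_0u'(0)$. Then
\[
\sup_{[0,T]}\|u(t)-u'(t)\|\leq C(R)\,\|u(0)-u'(0)\| .
\]
\end{lemma}

\begin{proof}
Let $w=u-u'$ and $a=(u+u')/2$. Then $P_0w=0$ and $\p_tw+\p_x\Delta w+\p_x(aw)=0$. By Lemma~\ref{source}, on every interval $I\subset[0,T]$,
\[
\|aw\|_{G(I)}\lesssim R^2\|w\|_{L^\infty_IL^2}.
\]
The function $v_1=\p_xa$ satisfies $P_0v_1=0$ and \eqref{forced} with $F_1=-(u\p_xu+u'\p_xu')/2$. Lemma~\ref{source} applies to the pairs $(u,\p_xu)$ and $(u',\p_xu')$, so $\|F_1\|_{G([0,T])}\lesssim R^3$.

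Now $\|F_1\|_{G(I)}^3$ is the integral over $I$ of a fixed integrable function. Given $\delta>0$, we can therefore divide $[0,T]$ into at most $n(R,\delta)$ intervals $I$ on which
\[
|I|^{1/12}R+\|F_1\|_{G(I)}\leq\delta R^{-4}.
\]
Let $t_0$ be the left endpoint of such an interval. By \eqref{id} and Lemma~\ref{tri} on $[t_0,t]$, with $v_2=v_3=w$,
\[
\sup_I\|w\|^2\leq\|w(t_0)\|^2+C\delta\sup_I\|w\|^2 .
\]
We choose $\delta=1/(2C)$ and iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The equation is invariant under time translations and under $(t,x)\mapsto(-t,-x)$. Hence uniqueness follows from Lemma~\ref{diff}.

To prove existence, let $u_N$ solve
\[
\p_tu_N+\p_x\Delta u_N+\Pi_N(u_N\p_xu_N)=0,\qquad u_N(0)=\Pi_Nu_0 .
\]
This is an ordinary differential equation in $\Pi_NL^2$ which conserves the $L^2$ norm and $E$. Since $\|f\|_{L^3}^3\lesssim\|f\|^{3/2}\|f\|_{H^1}^{3/2}$, the $u_N$ are global and bounded in $H^1$ by some $R=R(\|u_0\|_{H^1})$. Their time derivatives are bounded in $H^{-2}$. A subsequence therefore converges weakly in $H^1$, locally uniformly in $t$, to some $u$. By Rellich's theorem $u$ solves \eqref{zk}.

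Since $\|u(t)\|=\|u_0\|=\lim\|u_N(t)\|$, the convergence at each time is strong in $L^2$, and hence in $L^3$. It follows that $E(u(t))\leq E(u_0)$. By uniqueness, the same construction started from $u(t)$ at time $t$ produces $u$ again, and this gives the reverse inequality. Thus $E$ is conserved.

Next let $u_{0,n}\to u_0$ in $H^1$, let $u_n$ be the corresponding solutions, and let $t_n\to t$. The compactness argument above applies to $u_n$, and by uniqueness the only possible limit is $u$. So $u_n(t_n)\to u(t)$ weakly in $H^1$. The $L^2$ norms and the energies converge too. Hence the convergence is strong in $L^2$, then in $L^3$, and finally in $H^1$. For $u_{0,n}=u_0$ this shows that $u\in C(\R:H^1)$, and in general it proves (ii).

It remains to prove (iii). Suppose that $u_0\in H^r$ and that the maximal time $T^*$ in $H^r$ is finite. Below, $C$ may depend on $u_0$ and $T^*$. The solutions $u(\cdot+h)$ and $u$ have the same zero $x$ mode. Iterating Lemma~\ref{diff}, we get for small $h>0$ and $0\leq t<T^*$
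\[
\|u(t+h)-u(t)\|\leq C\|u(h)-u_0\|\leq Ch .
\]
Thus $\|\p_tu\|\leq C$ on $[0,T^*)$. By the equation,
\[
\|\p_xu\|_{H^2}\leq C+C\|u\|_{L^6}\|\p_xu\|_{L^3}\leq C+C\|\p_xu\|_{H^2}^{1/4},
\]
so $\|\p_xu\|_{H^2}\leq C$.

We finish as in \cite{BG}. Split $u$ into $P_0u=P_0u_0$, the frequencies with $\xi\neq0$ and $|k|\leq K$, and the rest. For $K\geq2$ the Cauchy-Schwarz inequality gives
\[
\|u\|_{W^{1,\infty}}\lesssim\|u_0\|_{H^3}+\Big(\sum_{\xi\neq0}\int_{|\eta|\leq K}\frac{d\eta}{\xi^2\jb k^2}\Big)^{1/2}\|\p_xu\|_{H^2}+K^{-1/2}\|u\|_{H^3}.
\]
The middle term is at most $C(\log K)^{1/2}$. With $K(t)=2+\|u(t)\|_{H^r}^2$, the inequality \eqref{classical} becomes $K'\leq CK(\log K)^{1/2}$. So $K$ is bounded on $[0,T^*)$, a contradiction. Negative times follow by symmetry.
\end{proof}

\section{A priori estimates on $\T^d$: proof of Theorem~\ref{thm2}}

In this section $Y=\T^{d-1}$ and $s>d/2$. We fix $\ve>0$ with $d/2+2\ve<s$.

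\begin{lemma}\label{tritorus}
Let $|I|\leq1$, and let $v_j,F_j\in L^\infty_IL^2$ satisfy \eqref{forced}, with $v_1=Q_Mv_1$ and $F_1=Q_MF_1$. Suppose that $|m|\leq1$ and that $m=0$ when $\xi_1=\xi_2=\xi_3=0$. Then
\[
\Big|\int_I\Lambda_m(v_1,v_2,v_3)\,dt\Big|\lesssim|I|^{1/4}M^{\frac{d-2}2+2\ve}\prod_j\big(\|v_j\|_{L^\infty_IL^2}+\|F_j\|_{L^\infty_IL^2}\big).
\]
\end{lemma}

\begin{proof}
Expand $v_j=\sum P_{B_j}v_j$ over $B_j\in\D\cup\{0\}$. The term with $B_1=B_2=B_3=0$ vanishes. To each of the others we apply Lemma~\ref{short} with $(p_1,p_2,p_3)=(\infty,2,2)$.

There are $O(\log2M)$ values of $B_1$, and $O(\log^22M)$ pairs with $B_2,B_3\leq8M$. All other pairs that contribute have $B_2\sim B_3$, and we sum them by the Cauchy-Schwarz inequality, using $\sum_B\|P_Bf\|^2_{L^2_IL^2}\leq|I|\,\|f\|^2_{L^\infty_IL^2}$. The resulting power of $|I|$ is $|I|^{-3/4}|I|=|I|^{1/4}$, and the logarithms are absorbed by $M^\ve$.
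\end{proof}

\begin{lemma}\label{energy}
Let $I=[0,T]$ with $T\leq1$, and let $u,u'$ be solutions on $I$, bounded by $R\geq1$ in $H^s$. Then $w=u-u'$ satisfies
\begin{equation}\label{e0}
\sup_I\|w\|^2\leq\|w(0)\|^2+CT^{1/4}R^4\sup_I\|w\|^2 .
\end{equation}
If $u$ is smooth and $r\in\{s,s+1\}$, then
\begin{equation}\label{er}
\sup_I\|u\|_{H^r}^2\leq\|u(0)\|_{H^r}^2+CT^{1/4}R^4\sup_I\|u\|_{H^r}^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ write $1=\nu_1+\nu_2+\nu_3$, where the weight is shared equally among the indices $j$ for which $|k_j|$ is smallest. Recall that $H^s\subset L^\infty$ and that $\|u^2\|_{H^r}\lesssim R\|u\|_{H^r}$.

By symmetrization, $\frac d{dt}\|u\|^2_{H^r}$ is a constant multiple of $\Lambda_{\nu_1\sigma}(u,u,u)$, where $\sigma=\sum_j\xi_j\jb{k_j}^{2r}$. On the support of $\nu_1$ we have $\jb{k_2}\sim\jb{k_3}$. Since $\xi\jb k^{2r}$ is odd, the mean value theorem gives there
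\[
|\sigma|\lesssim\jb{k_1}\jb{k_2}^r\jb{k_3}^r .
\]
We apply Lemma~\ref{tritorus} to $v_1=Q_Mu$ and $v_2=v_3=\jb D^ru$. The sources are $-Q_M(u^2)/2$ and $-\jb D^r(u^2)/2$. The symbol is $O(M)$, and it vanishes when all the $\xi_j$ do. The contribution of $M$ is therefore
\[
O\Big(T^{1/4}M^{\frac d2+2\ve-s}R^4\sup_I\|u\|_{H^r}^2\Big).
\]
This is summable over $M\in\D$, which proves \eqref{er}.

For \eqref{e0} we use \eqref{id} with $a=(u+u')/2$ and insert the same partition of unity. The source for $w$ is $-aw$, with $\|aw\|\lesssim R\|w\|$. The source for $a$ is $-(u^2+u'^2)/4$, which is $O(R^2)$ in $H^s$. When $a$ has the smallest frequency, we take $(v_1,v_2,v_3)=(Q_Ma,w,w)$, and the symbol is $O(|\xi_1|)=O(M)$. When a factor $w$ has the smallest frequency, we take $(v_1,v_2,v_3)=(Q_Mw,\jb D^sa,w)$, and the symbol is $O(|\xi_2|\jb{k_2}^{-s})=O(M^{1-s})$. In both cases Lemma~\ref{tritorus} gives the summable bound $O(T^{1/4}M^{\frac d2+2\ve-s}R^4\sup_I\|w\|^2)$.
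\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Uniqueness follows from \eqref{e0}, applied on consecutive short intervals.

Choose $T\leq1$ with $CT^{1/4}(2R_0)^4\leq1/2$. Let $u^N$ be the smooth solution with datum $\Pi_Nu_0$. Since $H^{s+1}\subset W^{1,\infty}$, the bounds \eqref{classical} and \eqref{er} and a continuity argument show that $u^N$ exists on $[0,T]$ and that
\[
\|u^N\|_{L^\infty_TH^r}\leq2\|\Pi_Nu_0\|_{H^r},\qquad r\in\{s,s+1\}.
\]
By \eqref{e0} and interpolation, each map $u_0\mapsto u^N\in C([0,T]:H^s)$ is continuous.

We pass to the limit by the frequency envelope form of the Bona-Smith argument \cite{BS,IT}. Let
\[
\gamma_N=\sum_{K\in\D}\min(K/N,N/K)\,\|Q_Ku_0\|_{H^s}.
\]
The bounds above and \eqref{e0} give
\[
\|u^{2N}-u^N\|_{L^\infty_TL^2}\lesssim N^{-s}\gamma_N,\qquad\|u^{2N}-u^N\|_{L^\infty_TH^{s+1}}\lesssim N\gamma_N .
\]
Hence $\|Q_K(u^{2N}-u^N)\|_{L^\infty_TH^s}\lesssim\min(K/N,N/K)\gamma_N$. By Young's inequality,
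\[
\|u^{N'}-u^N\|^2_{L^\infty_TH^s}\lesssim\sum_{K\geq N}\gamma_K^2\qquad\text{for }N'\geq N .
\]
The map $u_0\mapsto(\gamma_K)$ is Lipschitz from $H^s$ to $\ell^2(\D)$, so the right-hand side tends to zero uniformly for $u_0$ in a compact set. Therefore $u^N$ converges in $C([0,T]:H^s)$ to a solution, and this solution depends continuously on $u_0$.
\end{proof}

\section{Failure of uniform continuity of the flow on $\T\times\R^2$}

A small function of $y$ alone changes the speed of a rapidly oscillating wave by enough to shift its phase in unit time. We spread both profiles widely in $y$, so that transverse dispersion has no time to act.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take real $\phi,\psi\in C_0^\infty(\R^2)$ with $\phi\not\equiv0$ and $\psi=1$ on the support of $\phi$. For an integer $n\geq1$ let $\rho=n^{3/4}$ and $\alpha(y)=n^{-1}\rho^{-1}\phi(y/\rho)$. Define
\[
U^\pm=\pm n^{-1}\psi(y/\rho)+\alpha(y)\cos\Theta^\pm,\qquad\Theta^\pm=nx+n^3t\mp t .
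\]
Let $u_n^\pm$ be the global smooth solution with datum $U^\pm(0)$. These data are bounded in $H^1$, so the solutions are too, by the conservation laws. Moreover $\|U^+(0)-U^-(0)\|_{H^1}\lesssim n^{-1}\rho=n^{-1/4}$.

Since $\psi(y/\rho)\alpha=\alpha$, a direct computation gives
\[
f^\pm:=\p_tU^\pm+\p_x\Delta U^\pm+U^\pm\p_xU^\pm=-n(\Delta_y\alpha)\sin\Theta^\pm-n\alpha^2\sin\Theta^\pm\cos\Theta^\pm .
\]
Thus $\|f^\pm\|\lesssim\rho^{-2}+n^{-1}\rho^{-1}\lesssim n^{-3/2}$, and also $\|\p_xU^\pm\|_{L^\infty}\lesssim1$. The error $e=u_n^\pm-U^\pm$ vanishes at $t=0$ and satisfies
\[
\frac d{dt}\|e\|^2\leq\|\p_xU^\pm\|_{L^\infty}\|e\|^2+2\|f^\pm\|\,\|e\| .
\]
By Gronwall's inequality, $\|e\|\lesssim n^{-3/2}$ on $[0,1]$.

The part of $U^+-U^-$ with $|\xi|=n$ is $2\alpha(y)\sin t\,\sin(nx+n^3t)$. Projecting to these frequencies, we find for $t\in[0,1]$
\[
\|u_n^+(t)-u_n^-(t)\|_{H^1}\geq c'\|\phi\|\sin t-Cn^{-1/2},
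\]
with $c'>0$ independent of $n$. The theorem follows.
\end{proof}

\begin{remark}\label{final}~
\begin{enumerate}[label=(\alph*)]
\item The scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda y)$ extends Theorems~\ref{thm1} and~\ref{thm3} to any period in $x$.

\item The hypothesis on $P_0$ in Lemma~\ref{diff} is used because the zero $x$ mode has no dispersion, so that \eqref{str} has no analogue for it. This is why we proved the continuity of the flow by compactness.

\item Global regularity on $\T^3$ is not settled here, and Lemma~\ref{near} cannot give it. For $d=3$, the exponent $1/2$ in case (II) is optimal. Indeed, let $k_0=(1,-2,-1)$ and $\ell=(1,1,2)$, so that $\varphi(pk_0+j\ell)=6(p^3+j^3)$. If $j_1+j_2+j_3=0$, the frequencies
\[
k_1=j_1\ell,\qquad k_2=pk_0+j_2\ell,\qquad k_3=-pk_0+j_3\ell
\]
have $\Omega=18j_1j_2j_3$. Take $|j_i|\sim M$ and $p\sim B\gg M^3$. We obtain three sets of $O(M)$ points forming $\sim M^2$ triples with $|\Omega|\leq B$, which forces $\kappa\gtrsim M^{1/2}$. On the plane spanned by $k_0$ and $\ell$, the symbol is that of the two-dimensional torus with period ratio $\sqrt3$, which is singled out in \cite{KS}.
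\end{enumerate}
\end{remark}

\end{document}
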